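\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\AExp}{\mathsf{AExp}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Analysis of Identity Testing with Exponentiation Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Wu (ITCS 2026) test whether a circuit with exponentiation gates is zero by evaluating it at one random point, modulo a prime $q$ inside the exponents and modulo a prime $p$ outside. Their main theorem asserts perfect completeness and soundness error at most $8dk^4/q+q^{-1/(k^2-1)}$ for circuits of width $k$, degree $d$ and weight $w$, provided $q>2(kw)^2$. We give a short, self-contained proof, which follows a single monomial and counts the roots of one univariate integer polynomial.

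The statement needs one correction: distinct exponents must remain distinct modulo $q$. We show that it is false without this condition, and we prove the claimed bound for every instance on which the test can reject at all. The same proof bounds the error by $6dk/q+2\log_q(kw)$. Hence the unmodified test has constant soundness once $q$ is a large enough polynomial in $d$, $k$ and $w$.
\end{abstract}

\section{Introduction}

A non-zero polynomial of low degree rarely vanishes at a random point \cite{DL78,Zip79,Sch80}, and this gives the standard algorithm for polynomial identity testing. The tensor compiler Mirage \cite{Mirage} needs a similar test for programs that also use the function $x\mapsto e^x$. Li and Wu \cite{LW26} modeled such programs as \emph{$\AExp^1$ circuits}, which compute quotients $P/P'$ of \emph{exponential polynomials}
\begin{equation}\label{eq:P}
P(\vec x)=\sum_{j=1}^k f_j(\vec x)\exp\left(\frac{g_j(\vec x)}{h_j(\vec x)}\right),\qquad f_j,g_j,h_j\in\Z[x_1,\dots,x_n].
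\end{equation}

Their test uses primes $p,q$ with $q\mid p-1$ and the subgroup $G\subseteq\F_p^*$ of order $q$. It replaces $e$ by a random $a\in G$, evaluates the exponents at a random $\vec v\in\F_q^n$, and evaluates everything else at a random $\vec u\in\F_p^n$. It accepts if the result $C_a(\vec u,\vec v)$ is $0$ or undefined (written $\bot$). Malavolta and Rosen \cite{MR26} later obtained a much smaller error for a modified test in which $p$ is also random. Their theorem does not cover a prescribed pair $(p,q)$, which is the setting here.

\paragraph{Our Contribution.} We revisit the main theorem of Li and Wu \cite[Theorem 4]{LW26}.\footnote{Statements and numbering refer to the arXiv version of \cite{LW26}.}
\begin{itemize}
\item We give a short proof. It uses textbook algebra, the Schwartz--Zippel lemma and the transcendence of $e$, and no lemma of \cite{LW26} or \cite{MR26}.
\item We show that the soundness claim is false as literally stated, and prove it under a hypothesis that the original argument uses tacitly.
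\item We obtain, with no further work, constant soundness for the original test when $q$ is polynomially large. Constant soundness was posed as an open problem in \cite{LW26}.
\end{itemize}

\subsection{Main Results}

A circuit has width $k$, degree $d$ and weight $w$ if it is represented by a pair $(P,P')$ of the form \eqref{eq:P} in which all polynomials have degree at most $d$ and coefficients in $[-w,w]$ (Definition~\ref{def:rep}). We call $q$ \emph{separating} for $P$ if every polynomial $g_ih_j-g_jh_i$ that is non-zero over $\Z$ is also non-zero modulo $q$. Put
\[
\eps\eqdef\min\left\{q^{-1/(k^2-1)},\ 2\log_q(kw)\right\},
\]
where $q^{-1/(k^2-1)}$ is read as $0$ if $k=1$.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
Let $C$ be an $\AExp^1$ circuit with a representation $(P,P')$ of width $k$, degree $d$ and weight $w$. Let $p,q$ be primes with $q\mid p-1$ and $q>2(kw)^2$.
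\begin{itemize}
\item (Completeness). If $C$ vanishes on all of $\dom_\R(C)$, then $C_a(\vec u,\vec v)\in\{0,\bot\}$ for all $(\vec u,\vec v,a)\in\F_p^n\times\F_q^n\times G$.
\item (Soundness). If $C$ does not vanish on all of $\dom_\R(C)$, and $q$ is separating for $P$ and for $P'$, then for uniformly random $(\vec u,\vec v,a)$,
\[
\Pr[C_a(\vec u,\vec v)\notin\{0,\bot\}]\ \ge\ 1-\frac{6dk}{q}-\eps\ \ge\ 1-\frac{8dk^4}{q}-q^{-1/(k^2-1)}.
\]
\item (Dichotomy). Whether or not $q$ is separating, either this bound holds or $C_a(\vec u,\vec v)\in\{0,\bot\}$ for all $(\vec u,\vec v,a)$.
\end{itemize}
\end{restatable}

The theorem of Li and Wu consists of the first two items, with the rightmost bound and without the separation hypothesis. That hypothesis cannot be dropped (Proposition~\ref{prop:counter}). It holds automatically for all the neural network components in \cite{LW26}, and also whenever weight is measured in the $\ell_1$ or $\ell_2$ norm (Section~\ref{sec:separating}). By the third item, Theorem~\ref{thm:main} proves their inequality in every instance where it is true.

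\subsection{Technical Overview}

The proof in \cite{LW26} forms the product $PP'$, condenses it to an exponential polynomial with a different domain, and compares the two in both the real and the finite field model. It also relies on a separate soundness theorem for real queries. We need none of these steps.

\paragraph{One Monomial Suffices.} We treat $P$ and $P'$ separately and fix $\vec v$. The coefficient of a monomial in the polynomial $\vec u\mapsto P_a(\vec u,\vec v)$ is $F(a)$, where $F$ is a sum of $k$ terms $b_jz^{\alpha_j}$ with integers $|b_j|\le w$. For a suitable monomial and most $\vec v$, the polynomial $F$ is non-zero. Whenever $F(a)\ne0$, the Schwartz--Zippel lemma applies in $\vec u$. So it remains to count the roots of $F$ in $G$.

\paragraph{Counting Roots.} If $F$ has few terms, a substitution $z\mapsto z^c$ makes its degree small. Otherwise we use that its coefficients are small. Each root in $G$ contributes a factor of at least $q$ to the norm of the cyclotomic integer $F(e^{2\pi i/q})$, and this norm is at most $(kw)^{q-1}$.

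\begin{remark}[Related results]
Grouping terms with equal exponents, and the use of transcendence for completeness, come from \cite{LW26}. The degree reduction (Lemma~\ref{lem:degree}) is due to Canetti et al.\ \cite{CFK00} and Kelley \cite{Kel16}, and we include Kelley's packing argument.

The closest work is \cite{MR26}. It already passes to the coefficient of one monomial and bounds the same norm, in order to count the \emph{distinct primes} that divide the norm. We count instead how often the \emph{given} prime divides it. That common roots modulo $p$ force a power of $p$ into a resultant is well known (see, e.g., \cite{Kho15}). Cyclotomic norms were used earlier for identity testing in \cite{BPSW21}.
\end{remark}

\begin{remark}[Why degree reduction is not enough]
Section 5.2 of \cite{LW26} claims that a polynomial with $t\le q$ terms has at most $q^{1-1/(t-1)}$ roots in $G$. The argument applies \cite[Lemma 4.1]{Kel16} to least non-negative residues, whereas that lemma concerns residues of least absolute value. The claim fails for $1+z+\dots+z^{q-1}$ when $q\ge3$. Kelley's lemma gives the bound with an extra factor $2$, and this says nothing once $t-1\ge\log_2q$. The norm argument covers that range.
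\end{remark}

\paragraph{Organization of the Paper.} Sections~\ref{sec:prelim} and~\ref{sec:models} recall standard facts and the model. Section~\ref{sec:exp} groups the terms of an exponential polynomial and discusses separation. Section~\ref{sec:analysis} counts roots and proves Theorem~\ref{thm:main}.

\subsection{Discussion and Open Problems}

If $q\ge\max\{(kw)^4,24dk\}$ in the soundness case of Theorem~\ref{thm:main}, then a single query rejects with probability at least $1/4$. Our root bound depends on the coefficients being small integers. It therefore does not settle the strong Descartes' rule conjectured in \cite{LW26}, which allows arbitrary coefficients in $\F_p$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k,w\ge1$, the numbers $p,q$ are primes with $q\mid p-1$, and $G$ is the subgroup of $\F_p^*$ of order $q$. In particular $p>q$, and $a^\alpha$ is well defined for $a\in G$ and $\alpha\in\F_q$.

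\paragraph{Abstract Algebra.} Let $\zeta\eqdef e^{2\pi i/q}$ and $\Phi(z)\eqdef1+z+\dots+z^{q-1}$. We use three standard facts (see \cite{DF04}). The polynomial $\Phi$ is the minimal polynomial of each of $\zeta,\dots,\zeta^{q-1}$ over $\Q$. The image of a non-singular integer matrix $M$ has index $|\det M|$. If $\mathfrak m_1,\dots,\mathfrak m_N$ are distinct maximal ideals of a commutative ring $A$, then $A$ maps onto $\prod_iA/\mathfrak m_i$ (the Chinese Remainder Theorem).

\paragraph{Schwartz--Zippel Lemma.} A non-zero polynomial of degree at most $d$ over a finite field $K$ vanishes on at most a $d/|K|$ fraction of $K^n$ \cite{DL78,Zip79,Sch80}.

\paragraph{Transcendence.} By Hermite's theorem, $e$ is transcendental (see \cite[Chapter 1]{Bak75}). Hence $e^{\alpha_1},\dots,e^{\alpha_t}$ are linearly independent over $\Q$ for distinct rationals $\alpha_i$, because they are distinct integer powers of one transcendental number $e^{1/m}$.

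\section{Circuit and Query Models}\label{sec:models}

We follow the definitions of \cite{LW26}. An $\AExp^1$ circuit $C$ is built from inputs, integer constants, and gates for $+$, $\times$, $\div$ and $\exp$, with no path through two $\exp$ gates. Over $\R$, division by zero gives $\bot$, and $\dom_\R(C)$ is the set of inputs with $C(\vec x)\ne\bot$.

For $(\vec u,\vec v,a)\in\F_p^n\times\F_q^n\times G$, the value $C_a(\vec u,\vec v)$ is computed on pairs. Input $i$ carries $(u_i,v_i)$. Constants and arithmetic gates act modulo $p$ in the first coordinate and modulo $q$ in the second. Division by zero gives $\bot$ in that coordinate, and any operation on $\bot$ gives $\bot$. An $\exp$ gate maps $(\tau,\alpha)$ to $(a^\alpha,\bot)$. The result is the first coordinate of the output.

An expression $P$ of the form \eqref{eq:P} has \emph{width} $k$. It has \emph{degree} $d$ and \emph{weight} $w$ if all $f_j,g_j,h_j$ have total degree at most $d$ and coefficients in $[-w,w]$. Its real value is given by \eqref{eq:P}, and its finite field value is
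\[
P_a(\vec u,\vec v)\eqdef\sum_{j=1}^kf_j(\vec u)\,a^{g_j(\vec v)/h_j(\vec v)}\in\F_p,
\]
with exponents computed in $\F_q$. In both models the value is $\bot$ if some denominator $h_j$ vanishes.

\begin{definition}[Representation]\label{def:rep}
A pair $(P,P')$ \emph{represents} $C$ if, in the real model and in every finite field model, $C$ is defined exactly where $P$ and $P'$ are defined and $P'\ne0$, and equals $P/P'$ there. We say that $C$ has width $k$, degree $d$ and weight $w$ if it has a representation in which both $P$ and $P'$ have these parameters.
\end{definition}

A representation is thus part of the hypothesis of the main theorem, here as in \cite{LW26}. All we use about it is that, at every point of either model,
\begin{equation}\label{eq:rep}
C\notin\{0,\bot\}\quad\Longleftrightarrow\quad P\notin\{0,\bot\}\ \text{ and }\ P'\notin\{0,\bot\}.
\end{equation}

\section{Exponential Polynomials}\label{sec:exp}

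\subsection{Classes of Exponents}

Let $P$ have width $k$, degree $d$ and weight $w<q$, and suppose that no $h_j$ is the zero polynomial. Then no $h_j$ is zero modulo $q$ either, so $g_j/h_j$ is an element of $K(\vec x)$ for both $K=\Q$ and $K=\F_q$. Partition the indices into \emph{$K$-classes} according to this element. For a class $I$, put $f_I\eqdef\sum_{j\in I}f_j\in\Z[\vec x]$. Call $P$ \emph{$K$-null} if $f_I=0$ for every $K$-class $I$.

\begin{lemma}\label{lem:classes}
Under these assumptions, the following hold.
\begin{enumerate}
\item If $P$ is $\Q$-null, then it is $\F_q$-null. The converse holds if $q$ is separating for $P$.
\item If $P$ is $\Q$-null, all its real values lie in $\{0,\bot\}$. If $P$ is $\F_q$-null, so do all values $P_a(\vec u,\vec v)$.
\item For each $K$-class $I$ there is a non-zero $D_I\in K[\vec x]$ of degree at most $(3k-2)d$ with the following property. At every point of $K^n$ where $D_I\ne0$, all exponents $g_j/h_j$ are defined, those with $j\in I$ share one value, and no other exponent takes this value.
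\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $\F_q$-class is a union of $\Q$-classes, and the two partitions coincide if $q$ is separating.

(2) Wherever $P$ is defined, the exponents in a class are equal, so its terms cancel class by class.

(3) Fix $i\in I$ and take $D_I\eqdef\prod_{j=1}^kh_j\cdot\prod_{j\notin I}(g_ih_j-g_jh_i)$.
\end{proof}

\subsection{The Separation Hypothesis}\label{sec:separating}

The prime $q$ is separating whenever the coefficients of all $g_ih_j-g_jh_i$ are smaller than $q$ in absolute value. Given $q>2(kw)^2$, this is so in each of the following cases.
\begin{itemize}
\item Every $h_j$ has at most $k^2$ monomials. The coefficients are then bounded by $2k^2w^2$. This covers softmax, attention and GLU, where the $h_j$ are constants.
\item The weight $w$ also bounds the $\ell_2$ norm (or the $\ell_1$ norm) of the coefficient vector of each $g_j$ and $h_j$. The coefficients are then bounded by $2w^2$, by the Cauchy--Schwarz inequality.
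\item The weight is defined to bound these coefficients too, as the height is in \cite{MR26}.
\end{itemize}
The proof in \cite{LW26} uses separation when it applies the Schwartz--Zippel lemma over $\F_q$ to $g_ih_j-g_jh_i$. However, a product of two polynomials of weight $w$ can have coefficients far larger than $w^2$, and this yields a counterexample.

\begin{proposition}\label{prop:counter}
For every large prime $q$ there is a circuit $C$ of width $k=2$, degree $d=\lceil4\sqrt q\rceil$ and weight $w$, with $q>2(kw)^2$, such that $C$ is not identically zero on $\dom_\R(C)$, yet $C_a(\vec u,\vec v)\in\{0,\bot\}$ for all $p\equiv1\pmod q$ and all $(\vec u,\vec v,a)$.
\end{proposition}

For these circuits the claimed rejection probability is at least $1-128d/q-q^{-1/3}=1-o(1)$, whereas the true one is $0$.

\begin{proof}
Let $n\eqdef d$ and $w\eqdef\lceil q/n\rceil$, so that $8w^2<q$ for large $q$. Write $q=c_1+\dots+c_n$ with integers $0\le c_i\le w$. With $M\eqdef x_1\cdots x_n$, put
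\[
g\eqdef\sum_jx_j,\qquad h\eqdef\sum_ic_i\frac{M}{x_i},\qquad r\eqdef\sum_{i\ne j}c_i\frac{x_jM}{x_i}.
\]
The monomials listed in $r$ are distinct, so all three polynomials have coefficients in $[0,w]$ and degree at most $n$. They satisfy $gh=r+qM$.

The circuit $C\eqdef\exp(g)-\exp(r/h)$ is represented by $P=\exp(g/1)-\exp(r/h)$ and $P'=1$, padded with a zero term. Over the reals, $C(1,\dots,1)=e^n-e^{n-1}\ne0$. Modulo $q$, the two exponents agree wherever they are defined.
\end{proof}

\section{Analysis of the Identity Test}\label{sec:analysis}

\subsection{A Descartes' Rule for Small Coefficients}

\begin{theorem}\label{thm:roots}
Let $q>2(kw)^2$, and let $F(z)=\sum_{j=1}^kb_jz^{\alpha_j}$ be a non-zero polynomial in $\Z[z]$, where $|b_j|\le w$ and the exponents $0\le\alpha_j<q$ need not be distinct. Then $F$ vanishes modulo $p$ on at most an $\eps/2$ fraction of $G$.
\end{theorem}

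Let $N$ be the number of roots of $F$ in $G$, and let $t\le k<q$ be the number of non-zero coefficients of $F$. These coefficients, and also $F(1)$, have absolute value at most $kw<p$. So each of them is zero modulo $p$ only if it is zero. We bound $N$ in two ways.

\begin{lemma}[{\cite{CFK00,Kel16}}]\label{lem:degree}
If $t\ge2$, then $N\le2q^{1-1/(t-1)}$.
\end{lemma}

\begin{proof}
Write $F=\sum_{i=0}^{t-1}\beta_iz^{e_i}$ with distinct $e_i$, and let $m\eqdef\lfloor q^{1-1/(t-1)}\rfloor<q$. The $q$ boxes
\[
c\cdot(e_1-e_0,\dots,e_{t-1}-e_0)+\{0,\dots,m\}^{t-1}\subseteq\F_q^{t-1}\qquad(c\in\F_q)
\]
have total size $q(m+1)^{t-1}>q^{t-1}$, so two of them meet. Subtracting gives some $c\not\equiv0$ and integers $|r_i|\le m$ with $r_i\equiv c(e_i-e_0)\pmod q$ for $0\le i<t$. The $r_i$ are distinct, so $\sum_i\beta_iz^{m+r_i}$ is a non-zero polynomial over $\F_p$ of degree at most $2m$. On $G$ it equals $z^{m-ce_0}F(z^c)$. Since $z\mapsto z^c$ permutes $G$, we get $N\le2m$.
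\end{proof}

\begin{lemma}\label{lem:norm}
Let $R\eqdef\prod_{j=1}^{q-1}|F(\zeta^j)|$. Then $q^N\le R$.
\end{lemma}

\begin{proof}
The polynomial $F$ is non-zero, has degree less than $q$, and has fewer than $q$ terms. So it is not a multiple of $\Phi$, and $R\ne0$. Multiplication by $F$ on $\Z[z]/(\Phi)\cong\Z^{q-1}$ has eigenvalues $F(\zeta),\dots,F(\zeta^{q-1})$. Hence the ring $A\eqdef\Z[z]/(\Phi,F)$ has exactly $R$ elements.

A root $a\in G\setminus\{1\}$ of $F$ is also a root of $\Phi$, so $z\mapsto a$ maps $A$ onto $\F_p$. If $1$ is a root, then $F(1)=0$ in $\Z$; since $\Phi(1)=q$, the map $z\mapsto1$ takes $A$ onto $\F_q$. The kernels of these maps are $N$ distinct maximal ideals, each of index at least $q$. The Chinese Remainder Theorem gives $|A|\ge q^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $\delta\eqdef N/q$. If $t=1$, then $\delta=0$, so assume $t\ge2$. Since $R\le(kw)^{q-1}$, Lemma~\ref{lem:norm} gives $\delta\le\log_q(kw)$.

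It remains to check that the two lemmas together give $2\delta\le q^{-1/(k^2-1)}$. Suppose not, and put $L\eqdef\ln q$ and $s\eqdef(t-1)/k$. By Lemma~\ref{lem:degree}, $q^{-1/(k^2-1)}<4q^{-1/(t-1)}$. As $k^2-1\ge(t-1)(k+1)$, taking logarithms gives
\begin{equation}\label{eq:L}
\ln4>L\left(\frac1{t-1}-\frac1{k^2-1}\right)\ge\frac{L}{s(k+1)}.
\end{equation}
For $t=2$ this says $q<4^{1+1/k}\le8$, contrary to $q>2k^2$. So $k\ge t\ge3$.

Let $S\ge t\ge3$ be the sum of the squares of the coefficients of $F$. Lemma~\ref{lem:norm}, the AM--GM inequality and Parseval's identity $\sum_{j=0}^{q-1}|F(\zeta^j)|^2=qS$ give
\[
q^{2N}\le R^2\le\left(\frac{qS}{q-1}\right)^{q-1}<e\,S^{q-1}<S^q.
\]
Each coefficient of $F$ is a sum of at most $k-t+1$ of the $b_j$, so $S\le(k-t+1)w\cdot kw<(1-s)q/2$. Therefore
\[
1-\frac{L}{k^2-1}\le q^{-1/(k^2-1)}<2\delta<\log_qS<1-\frac1L\ln\frac2{1-s}.
\]
Comparing the two ends, and using \eqref{eq:L}, $(\ln4)^2<2$, $s\le(k-1)/k$ and $k\ge3$, we obtain
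\[
\ln\frac2{1-s}<\frac{L^2}{k^2-1}<2s^2\cdot\frac{k+1}{k-1}\le2s\cdot\frac{k+1}{k}\le\frac{8s}3.
\]
That is, $(1-s)e^{8s/3}>2$. But $y\le e^{y-1}$ with $y=\frac83(1-s)$ gives $(1-s)e^{8s/3}\le\frac38e^{5/3}<1.99$, a contradiction.
\end{proof}

\subsection{Identity Testing in the Algebraic Query Model}

\MainTheorem*

We first treat a single exponential polynomial.

\begin{lemma}\label{lem:single}
Let $P$ have width $k$, degree $d$, weight $w$ and non-zero denominators, and let $q>2(kw)^2$. If $P$ is not $\F_q$-null, then $\Pr[P_a(\vec u,\vec v)\in\{0,\bot\}]\le3dk/q+\eps/2$.
\end{lemma}

\begin{proof}
Choose an $\F_q$-class $I$ with $f_I\ne0$ and a monomial $\mu$ that occurs in $f_I$. Let $b_j$ be the coefficient of $\mu$ in $f_j$, so that $\sum_{j\in I}b_j\ne0$. We sample $\vec v$, $a$ and $\vec u$ in this order.
\begin{itemize}
\item By the Schwartz--Zippel lemma, $D_I(\vec v)\ne0$ except with probability $(3k-2)d/q$. In that case the exponents $\alpha_j\eqdef g_j(\vec v)/h_j(\vec v)\in\{0,\dots,q-1\}$ are defined. By Lemma~\ref{lem:classes}(3), the polynomial $F(z)\eqdef\sum_jb_jz^{\alpha_j}$ has $\sum_{j\in I}b_j$ as one of its coefficients, so $F\ne0$.
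\item By Theorem~\ref{thm:roots}, $F(a)\ne0$ in $\F_p$ except with probability $\eps/2$.
\item The coefficient of $\mu$ in $\sum_ja^{\alpha_j}f_j\in\F_p[\vec x]$ is $F(a)$, so this polynomial is non-zero. Its value at $\vec u$ is $P_a(\vec u,\vec v)$, which is therefore non-zero except with probability $d/p\le d/q$.
\end{itemize}
The three failure probabilities sum to at most $3dk/q+\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a denominator of $P$ or $P'$ is the zero polynomial, then $C$ is undefined everywhere in both models and there is nothing to prove. Assume otherwise.

\paragraph{Proof of Completeness.} Suppose that neither $P$ nor $P'$ is $\Q$-null. Choose $\Q$-classes $I$ of $P$ and $I'$ of $P'$ with $f_I\ne0$ and $f'_{I'}\ne0$. Choose $\vec x\in\Q^n$ at which the non-zero polynomial $f_ID_If'_{I'}D'_{I'}$ does not vanish. By Lemma~\ref{lem:classes}(3), collecting equal exponents writes $P(\vec x)$ as a rational combination of distinct rational powers of $e$, with $f_I(\vec x)\ne0$ among the coefficients. So $P(\vec x)\notin\{0,\bot\}$ by the transcendence of $e$. The same holds for $P'$, and \eqref{eq:rep} gives $C(\vec x)\notin\{0,\bot\}$.

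Thus, if $C$ vanishes on its domain, one of $P,P'$ is $\Q$-null. It is then $\F_q$-null by Lemma~\ref{lem:classes}(1). By Lemma~\ref{lem:classes}(2) and \eqref{eq:rep}, $C_a(\vec u,\vec v)\in\{0,\bot\}$ always.

\paragraph{Proof of the Dichotomy.} If one of $P,P'$ is $\F_q$-null, then $C_a(\vec u,\vec v)\in\{0,\bot\}$ always, as above. If neither is, then Lemma~\ref{lem:single}, a union bound and \eqref{eq:rep} give
\[
\Pr[C_a(\vec u,\vec v)\in\{0,\bot\}]\le\frac{6dk}{q}+\eps.
\]

\paragraph{Proof of Soundness.} If $C(\vec x)\notin\{0,\bot\}$ for some real $\vec x$, then neither $P$ nor $P'$ is $\Q$-null, by \eqref{eq:rep} and Lemma~\ref{lem:classes}(2). Since $q$ is separating, neither is $\F_q$-null, and the last bound applies.
\end{proof}

\begin{thebibliography}{BPSW21}

\bibitem[Bak75]{Bak75}
A.~Baker. \emph{Transcendental Number Theory}. Cambridge University Press, 1975.

\bibitem[BPSW21]{BPSW21}
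N.~Balaji, S.~Perifel, M.~Shirmohammadi, and J.~Worrell. Cyclotomic identity testing and applications. In \emph{ISSAC}, 2021. arXiv:2007.13179.

\bibitem[CFK+00]{CFK00}
R.~Canetti, J.~Friedlander, S.~Konyagin, M.~Larsen, D.~Lieman, and I.~Shparlinski. On the statistical properties of Diffie--Hellman distributions. \emph{Israel J. Math.}, 120:23--46, 2000.

\bibitem[DF04]{DF04}
D.~S. Dummit and R.~M. Foote. \emph{Abstract Algebra}. Wiley, third edition, 2004.

\bibitem[DL78]{DL78}
R.~A. DeMillo and R.~J. Lipton. A probabilistic remark on algebraic program testing. \emph{Inform. Process. Lett.}, 7(4):193--195, 1978.

\bibitem[Kel16]{Kel16}
Z.~Kelley. Roots of sparse polynomials over a finite field. \emph{LMS J. Comput. Math.}, 19(A):196--204, 2016. arXiv:1602.00208.

\bibitem[Kho15]{Kho15}
D.~I. Khomovsky. On the relationship between the number of solutions of congruence systems and the resultant of two polynomials. arXiv:1510.07330, 2015.

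\bibitem[LW26]{LW26}
J.~Li and M.~Wu. Identity testing for circuits with exponentiation gates. In \emph{ITCS}, LIPIcs 362, Article 95, 2026. arXiv:2506.04529.

\bibitem[MR26]{MR26}
G.~Malavolta and A.~Rosen. Uncertainty principles for the number theoretic transform. arXiv:2606.08662, 2026.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM}, 27(4):701--717, 1980.

\bibitem[W+25]{Mirage}
M.~Wu et al. Mirage: A multi-level superoptimizer for tensor programs. In \emph{OSDI}, 2025.

\bibitem[Zip79]{Zip79}
R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, pages 216--226, 1979.

\end{thebibliography}

\end{document}
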